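\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\arabic*)}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Chu}{\underline{\mathrm{Ch}}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\MDT}{\mathrm{MDT}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\io}{\mathfrak{i}_0}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\form}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
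\numberwithin{equation}{section}

\begin{document}

\title[Vishik's theorem for arbitrary anisotropic quadrics]{Vishik's theorem on motivic summands for arbitrary anisotropic quadrics in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Vishik transports an indecomposable summand from the motive of one smooth quadric to that of another when suitable isotropy conditions on the two are equivalent. Scully and Zhu recently proved a discrete version for generically smooth quadrics in characteristic $2$, in which a form of type $(r,s)$ is represented by $2r$ symbols. We attach a motive to every anisotropic quadratic form in characteristic $2$, quasilinear forms included, using correspondences between Grassmannians of planes. Its decomposition type has as many symbols as in the smooth case, and restricts to the invariant of Scully and Zhu. We strengthen their theorem to an isomorphism of motives, and give a necessary and sufficient condition that applies to all forms and all isotropy indices. We also find the exact range in which Vishik's statement holds unchanged.
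\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field, and let $\varphi$ and $\psi$ be anisotropic quadratic forms of dimension at least $2$ over $F$. Set $d:=\dim\varphi-2$ and $e:=\lfloor d/2\rfloor$. If $\varphi$ is nondegenerate, then the mod-$2$ Chow motive of its quadric $X_\varphi$ splits over an algebraic closure into Tate motives, one for each symbol in the set
$$\Lambda^+(\varphi):=\{i_\lo\mid 0\le i\le e\}\cup\{i^\up\mid d-e\le i\le d\}.$$
An indecomposable summand $N$ accounts for some of these symbols, and $a(N)$ denotes the least $i$ such that $i_\lo$ is among them. Summands of different quadrics are compared through the following condition on integers $m,n\ge0$ and an extension $K/F$:
\begin{equation}\label{star}
\io(\varphi_K)>m\iff\io(\psi_K)>n.\tag{$*$}
\end{equation}
Here $\io$ is the largest dimension of a totally isotropic subspace. In characteristic not $2$, Vishik (\cite[\S4]{Vishik1}) proved:
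\begin{itemize}
\item[(V)] \emph{If \eqref{star} holds for all $K/F$, and the motive of $\varphi$ has an indecomposable summand $N$ with $a(N)=m$, then $N(n-m)$ is a summand of the motive of $\psi$.}
\end{itemize}

Suppose now that $F$ has characteristic $2$. The \emph{type} of $\varphi$ is the pair $(r,s)$, where $2r$ is the rank of the polar form and $2r+s=\dim\varphi$. Let $(r',s')$ be the type of $\psi$. The quadric $X_\varphi$ is singular if $s\ge2$, and nowhere smooth in the \emph{quasilinear} case $r=0$. Karpenko observed in \cite{Karpenko} that for $r\ge1$ one can still compute with cycles modulo $2$ by way of the smooth locus. Scully and Zhu built a theory of correspondences on this observation. They obtained a partition $\MDT(\varphi)$ of the set of \emph{outer} symbols
$$\Lambda(X_\varphi):=\{i_\lo,\ (d-i)^\up\mid 0\le i<r\},$$
and their main theorem (\cite[Thm. 8.3]{SZ}) is the following counterpart of (V):
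\begin{itemize}
\item[(SZ)] \emph{Suppose that $m<r$ and $n<r'$, and that \eqref{star} holds for all separable $K/F$. If $\Lambda\in\MDT(\varphi)$ and $a(\Lambda)=m$, then the shift $\Lambda[n-m]$ lies in $\MDT(\psi)$.}
\end{itemize}
For degenerate forms, (SZ) leaves three matters open. It compares sets of symbols rather than motives, it ignores the symbols that are not outer, and it says nothing when $m\ge r$ or $n\ge r'$. In particular, it excludes quasilinear forms, which have so far been studied by separate methods (see \cite{Totaro,Scully,Zemkova}).

This article addresses all three. We attach to every anisotropic form an object $M(\varphi)$ of a Krull--Schmidt category. Its complete decomposition gives a partition $\MDT^+(\varphi)$ of the whole set $\Lambda^+(\varphi)$, and the induced partition of the outer symbols is $\MDT(\varphi)$. For nondegenerate forms we thus recover the decomposition type of the Chow motive. Let $N$ be an indecomposable summand of $M(\varphi)$ with $a(N)=m$. Our main results, Theorems \ref{THMmain} and \ref{THMsharp}, say the following:
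\begin{itemize}
\item Under the hypotheses of (SZ), $N(n-m)$ is a summand of $M(\psi)$. Hence all the symbols of $N$ are transported, whether outer or not.
\item For arbitrary $\varphi,\psi,m,n$, the motive $N(n-m)$ is a summand of $M(\psi)$ if and only if some summand of $M(\psi)$ starts at $n$ and \eqref{star} holds for all \emph{test fields} $K$. These are the quadratic extensions of the fields over which every anisotropic $F$-form stays anisotropic.
\item For given $r'$ and $n$, statement (V) holds for all anisotropic forms in characteristic $2$ if and only if $n<\max(r',1)$.
\end{itemize}
We use (SZ) as an input at one point only, namely to know that a summand starts at $n$ when $n<r'$. Our category is of a numerical nature, and we make no claim that its decompositions lift to the Chow groups of singular quadrics (see Remark \ref{REMrank}).
\vspace{.5\baselineskip}

\noindent{\bf Overview.} An anisotropic quadric meets each rational line in a single point of degree $2$. We therefore replace $X_\varphi$ with the Grassmannian of planes, which is smooth for every $\varphi$, and keep only the correspondences that join similar planes. These are studied in \S\ref{SECcorr}, after some preliminaries. The basic computation is Proposition \ref{PROPfibre}. In \S\ref{SECMDT} we define $\MDT^+$, find where summands start, and compute their dimensions. The comparison with $\MDT$ occupies \S\ref{SECcomparison}. In \S\ref{SECVishik} we prove the positive results, together with a criterion of motivic equivalence and a Rost decomposition for all Pfister and quasi-Pfister neighbours. The counterexamples are given in \S\ref{SECsharp}.

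Several ideas are borrowed. Discarding cycles that come from anisotropic varieties is the principle of Vishik's isotropic Chow groups (\cite{Vishik2}), and subschemes of length $2$ underlie Rost's degree formula (\cite{Merkurjev}). The proof of Proposition \ref{PROPwitness} is modelled on that of Rost nilpotence (\cite[\S67]{EKM}). Theorem \ref{THMtraces} follows the pattern of the work of De Clercq and Qu\'eguiner-Mathieu on Tate traces (\cite{DQ}).
\vspace{.5\baselineskip}

\noindent{\bf Terminology and Notation.} From now on, $F$ has characteristic $2$. The letters $\varphi,\psi,\chi$ denote anisotropic $F$-forms of dimension at least $2$, and $V$ is the space of $\varphi$. Varieties are integral. We write $\CH$ for Chow groups, $\Ch$ for $\CH/2$, and $\PP(-)$ for the space of lines. We use standard intersection theory (\cite{Fulton}) without comment. By \emph{Springer's theorem} we mean that odd-degree extensions preserve anisotropy (\cite[Cor. 18.5]{EKM}). The least positive value of $\io(\varphi_K)$ is denoted $\mathfrak i_1(\varphi)$; it is attained over the function field $F(\varphi)$ of $X_\varphi$ (see \cite[\S2.5]{SZ}).

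\section{Preliminaries on Cycles and Binary Forms}

\subsection{Negligible Points} Call an extension $E/F$ \emph{harmless} if every anisotropic $F$-form stays anisotropic over $E$. Purely transcendental extensions are harmless. Harmless extensions are separable, by Mac Lane's criterion and the case of quasilinear forms. A \emph{test field} is a quadratic extension, separable or not, of a harmless extension of $F$. For example, each $F(\chi)$ is a test field.

Let $Z$ be a scheme of finite type over an extension of $F$. A point of $Z$ is \emph{negligible} if its residue field is not harmless. Let $\Chu(Z)$ be the quotient of $\Ch(Z)$ by the classes of the closures of such points. By Springer's theorem, it is the cokernel of $\bigoplus_\chi\Ch(Z\times X_\chi)\to\Ch(Z)$. It therefore inherits pushforwards, pullbacks, Chern classes and localization sequences. In particular, deleting a closed set of negligible points does not change it.

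\begin{lemma}\label{LEMnegligible}
Let $B$ be a product of Grassmannians over a field $k$, and $f\colon Z\to B$ a morphism from a projective $k$-variety. If some anisotropic $k$-form is isotropic over $k(Z)$, then $f_*[Z]=0$ in $\Ch(B)$. In particular, $\Chu(B)=\Ch(B)$ if $k/F$ is harmless.
\end{lemma}
\begin{proof}
After a birational modification, $Z$ maps to an anisotropic quadric, so its closed points have even degree. Thus $f_*[Z]$ lies in the kernel of the intersection pairing on $\Ch(B)$, which is perfect.
\end{proof}

\subsection{The Grassmannian of Planes} Let $G=G_\varphi$ be the Grassmannian of planes in $V$, of dimension $2d$, and let $S$ be its tautological bundle. Set $u:=c_1(S^\vee)$ and $v:=c_2(S^\vee)$. Then
$$H(\varphi):=\Ch(G)=\FF[u,v]/(\sigma_{d+1},\sigma_{d+2}),\qquad\text{where }\ \textstyle\sum_k\sigma_k=(1+u+v)^{-1}$$
and $\sigma_k$ has codimension $k$. Hence the cokernel of multiplication by $u$ has basis $1,v,\dots,v^e$. The kernel of $u$ has the dual basis $\xi_0,\dots,\xi_e$. Thus $\xi_i$ is the unique class of dimension $2i$ with $u\xi_i=0$ and $\deg(v^i\xi_i)=1$. We have $v\xi_i=\xi_{i-1}$, with the convention that $\xi_i=0$ for $i<0$.

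\subsection{Binary Forms} Let $E/F$ be harmless, and let $(P,q)$ be an anisotropic binary form over $E$. The quadric $q=0$ is the spectrum of a quadratic extension $K/E$, and two such forms are similar exactly when their extensions are isomorphic. Fix a nonzero isotropic vector $\omega\in P_K$. Evaluation at $\omega$ gives $E$-linear isomorphisms
\begin{equation}\label{EQeval}
\Hom_E(P,V_E)\xrightarrow{\sim}V_K\qquad\text{and}\qquad\mathrm{Sym}^2(P^\vee)/Eq\xrightarrow{\sim}K.
\end{equation}
Thus $\varphi\circ g$ is a multiple of $q$ if and only if $\varphi_K(g(\omega))=0$, and this persists over any $E$-algebra. As $\varphi_E$ is anisotropic, a nonzero $g$ with this property is a similitude onto a plane of $V_E$. This plane is the smallest $E$-subspace whose $K$-span contains $g(\omega)$, so it is unchanged when $g(\omega)$ is scaled by $K^\times$. Note also that a totally isotropic subspace of $V_K$ meets $V_E$ trivially. Therefore
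\begin{equation}\label{EQhalf}
\io(\varphi_K)\le e+1\quad\text{for every test field }K,
\end{equation}
and we may set $H_K(\varphi):=\mathrm{span}\{\xi_i\mid i<\io(\varphi_K)\}$.

A \emph{base} is a projective $F$-variety $T$ with harmless function field, equipped with a morphism to some $G_\chi$. It carries a plane bundle $S_T$ with a quadratic form $q$. At each non-negligible point $x$, the form $q$ determines a test field $K_x$. We write $K_T$ for the one at the generic point, and set
$$j_\varphi(T):=\io(\varphi_{K_T}).$$

\begin{lemma}\label{LEMmodel}
Every base $T$ has a projective birational model $T'\to T$ such that $\io(\varphi_{K_x})\ge j_\varphi(T)$ for all non-negligible $x\in T'$.
\end{lemma}
\begin{proof}
Set $j:=j_\varphi(T)$. By \eqref{EQeval}, the generic fibre of $\Hom(S_T,V)$ has a subspace of dimension $2j$ on which the quadratic map $g\mapsto(\varphi\circ g)\wedge q$ vanishes. This is a closed condition. Let $T'$ be the closure of this subspace in the Grassmann bundle. At a non-negligible $x\in T'$, we get a $2j$-dimensional $F(x)$-subspace of $V_{K_x}$ consisting of isotropic vectors. Its $K_x$-span is totally isotropic of dimension at least $j$.
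\end{proof}

We call such a $T'$ a \emph{good model} of $T$.

\section{Correspondences Between Grassmannians of Planes}\label{SECcorr}

\subsection{Definitions} Let $T$ be a base, and let $t\in\{1,2\}$. A projective variety $C$ with a morphism to $T\times G^t$ is \emph{matched} if $F(C)$ is harmless and the $t+1$ resulting binary forms over $F(C)$ are similar. Such a $C$ is itself a base. Let $A^t(T,\varphi)\subseteq\Chu(T\times G^t)$ be the span of the pushforwards of the classes $[C]$, and set
$$\Corr(\varphi,\psi):=A^1(G_\varphi,\psi)\subseteq\Ch(G_\varphi\times G_\psi).$$
These spaces are graded by dimension. They contain the diagonals, and transposition $\gamma\mapsto\gamma^\top$ maps $\Corr(\varphi,\psi)$ to $\Corr(\psi,\varphi)$.

Let $\mathbf P:=\PP(\Hom(S_T,S))$, a $\PP^3$-bundle over $T\times G$. Let $\Sigma=\Sigma(T,\varphi)\subset\mathbf P$ be the closed subscheme on which $\varphi\circ g$ and $q$ are linearly dependent, and let $\Sigma^t\subset\mathbf P^t$ be the fibre powers over $T$. At a non-negligible point of $\Sigma$, the map $g$ is a similitude. Conversely, every matched variety lifts rationally to $\Sigma^t$. Hence $A^t(T,\varphi)$ is the image of $\Chu(\Sigma^t)$. In particular, it is stable under Chern classes.

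\begin{lemma}\label{LEMcomposition}
Let $\gamma\in\Corr(\varphi,\psi)$.
\begin{enumerate}
\item Composition with $\gamma$ maps $A^1(T,\varphi)$ to $A^1(T,\psi)$. In particular, the spaces $\Corr$ are closed under composition.
\item The map $\gamma_*\colon H(\varphi)\to H(\psi)$ commutes with $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $G_\varphi$ is smooth, the refined intersection product expresses a composite as the pushforward of a class on $\Sigma(T,\varphi)\times_{G_\varphi}\Sigma(G_\varphi,\psi)$. At a non-negligible point of this scheme, all three binary forms are similar.

(2) On $\Sigma(G_\varphi,\psi)$, the determinant of $g$ is a section of a line bundle of class $u\times1+1\times u$ modulo $2$. It vanishes only at negligible points. Hence $(u\times1)\gamma=(1\times u)\gamma$.
\end{proof}

\subsection{A Computation on the Generic Fibre} Let $A^t_0(T,\varphi)\subseteq A^t(T,\varphi)$ be the span of the matched varieties $C$ that either do not dominate $T$ or satisfy $j_\varphi(C)>j_\varphi(T)$. Let $v_i$ be the class $v$ on the $i$th factor of $G^t$.

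\begin{proposition}\label{PROPfibre}
Let $T$ be a base, and set $j:=j_\varphi(T)$.
\begin{enumerate}
\item There is a homogeneous $\rho\in A^t(T,\varphi)$, symmetric in the factors $G$, such that the classes $v_1^{k_1}\cdots v_t^{k_t}\rho$ with $0\le k_i<j$ span $A^t(T,\varphi)/A_0^t(T,\varphi)$.
\item Restriction to the generic fibre of $T\times G\to T$ induces an isomorphism
$$A^1(T,\varphi)/A^1_0(T,\varphi)\xrightarrow{\sim}H_{K_T}(\varphi).$$
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Set $E:=F(T)$ and $K:=K_T$. The locus in $T$ where $q$ is the zero form consists of negligible points, and we delete it. Then $\mathcal E:=\mathrm{Sym}^2(S_T^\vee)/\OO q$ is a bundle of rank $2$, and $\Sigma$ is the zero scheme of the section $\varphi\circ g$ of $\mathcal E\otimes\OO(2)$. Since $c_2(\mathcal E)=2c_1(S_T)^2+4c_2(S_T)$, we have
\begin{equation}\label{EQeuler}
c_2(\mathcal E\otimes\OO(2))\equiv0\pmod 2.
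\end{equation}

If $x$ is a non-negligible point over the generic point of $T$, then $K_x=K\otimes_EF(x)$ is a field. Call $x$ \emph{deep} if $\io(\varphi_{K_x})>j$. Let $\Sigma'$ be the open part of the generic fibre of $\Sigma\to T$ on which $g$ is invertible. Its complement in that fibre is negligible. Hence $A^t/A^t_0$ is a quotient of the group $Q$ obtained from $\Ch(\Sigma'^t)$ by killing the negligible and the deep points. By \eqref{EQeval}, $\Sigma'$ is an open subscheme of $\{\varphi_K=0\}\subset\PP_E(V_K)$. Let $\zeta$ be the hyperplane class. On $\Sigma'$ we have $S\simeq\OO(-1)^2$, so $u=0$ and $v=\zeta^2$ there.

Choose a Witt decomposition
$$\varphi_K(y,z,z')=y_1z_1+\dots+y_wz_w+\varphi'(z'),$$
where $\varphi'$ is the sum of an anisotropic form and a zero form. Let $W$ be the sum of the $z$-space and the space of that zero form. Then $W$ is totally isotropic of dimension $j$, and $W^\perp=\{y=0\}$. Let $\Sigma_1:=\Sigma'\cap\PP_E(W)$. Let $\Sigma_2\subseteq\Sigma'$ be the open set on which $y_1,\dots,y_w$ generate the unit ideal of $K\otimes_E\OO$.

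A non-negligible point outside $\Sigma_2$ has $y=0$. If it is also outside $\Sigma_1$, then it enlarges $W$, and so is deep. On $\Sigma_2$, the equation $\varphi_K=0$ is a surjective linear condition on $z$. Thus $\Sigma_2$ is smooth of codimension $2$ in $\PP_E(V_K)$, and forgetting $z$ exhibits it as an open part of an affine bundle over an open part of a projective space. It follows that the Chow group of any product of $t$ factors $\Sigma_1$ or $\Sigma_2$ is spanned by monomials in the hyperplane classes $\zeta_1,\dots,\zeta_t$. If $j=0$, then both strata are empty and we take $\rho=0$. Assume that $j>0$.

For $I\subseteq\{1,\dots,t\}$, let $\Pi_I\subseteq\mathbf P^t$ be the closure of $\prod_{i\in I}\Sigma_1\times\prod_{i\notin I}\mathbf P_E$. The equations of $\Sigma$ in the factors $i\notin I$ define a localized top Chern class on $\Pi_I$, and so a class $z_I\in\Ch(\Sigma^t)$. On $\Sigma'^t$, it is supported on $\prod_{i\in I}\Sigma_1\times\prod_{i\notin I}\Sigma'$, and it restricts to the fundamental class of the open part $\prod_{i\in I}\Sigma_1\times\prod_{i\notin I}\Sigma_2$. By localization, $Q$ is spanned by the products of the $z_I$ with monomials in the $\zeta_i$. If $I$ is a proper subset, then $z_I$ maps to zero in $\Ch(\mathbf P^t)$ by \eqref{EQeuler}. Writing $\Pi$ for the closure of $\Sigma_1^t$, we conclude that $A^t/A^t_0$ is spanned by the pushforwards of the classes
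$$\textstyle\prod_i\zeta_i^{\epsilon_i}v_i^{k_i}\cap[\Pi],\qquad\epsilon_i\in\{0,1\},\quad0\le k_i<j.$$
Scaling by $K^\times$ moves a point of $\Sigma_1$ without moving its plane. Hence the map on $\Pi$ that forgets the $i$th similitude, but keeps its image plane, has fibres of positive dimension. The pushforward therefore vanishes if some $\epsilon_i=0$. We may thus take $\rho$ to be the pushforward of $\zeta_1\cdots\zeta_t\cap[\Pi]$.

(2) By Lemma \ref{LEMnegligible}, the restriction takes values in $\Ch(G_E)=H(\varphi)$. It kills the varieties that do not dominate $T$. Suppose that $C$ dominates $T$ and $j_\varphi(C)>j$. Extending its generic fibre to $K$ gives a $K$-variety with function field $K_C$, over which $(\varphi_K)_{\mathrm{an}}$ is isotropic. Its class vanishes by Lemma \ref{LEMnegligible} over $K$. Thus $A_0^1$ is killed.

The generic fibre of $\Pi$ maps birationally onto $\PP_E(W)=\PP^{2j-1}_E$, and the relations $u=0$, $v=\zeta^2$ hold on it outside a closed set of negligible points. The restriction of $v^k\rho$ is therefore killed by $u$, and its product with $v^{j-1-k}$ has degree $\deg\zeta^{2j-1}=1$. So this restriction is $\xi_{j-1-k}$, and the assertion follows from (1).
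\end{proof}

\subsection{Isotropy Restrictions and Symmetry} We draw one consequence from each value of $t$.

\begin{proposition}\label{PROPdetection}
If $\gamma\in\Corr(\varphi,\psi)$ and $K$ is a test field, then $\gamma_*H_K(\varphi)\subseteq H_K(\psi)$.
\end{proposition}
\begin{proof}
Let $K$ be quadratic over the harmless field $E$, and let $i<\io(\varphi_K)$. An isotropic vector of $\varphi_K$ determines a plane of $V_E$ with associated extension $K$. Descending to a finitely generated subfield of $E$, we find a base $T$ with $K_T\subseteq K$ and $j_\varphi(T)>i$. By Proposition \ref{PROPfibre} (2), $\xi_i$ is the restriction of some $z\in A^1(T,\varphi)$. Then $\gamma_*\xi_i$ is the restriction of $\gamma\circ z\in A^1(T,\psi)$, and so lies in $H_{K_T}(\psi)\subseteq H_K(\psi)$.
\end{proof}

\begin{proposition}\label{PROPsymmetric}
The space $\Corr(\varphi,\varphi)$ is spanned by classes $(v^k\times v^{k'})\theta$ in which $\theta\in\Corr(\varphi,\varphi)$ is homogeneous and $\theta^\top=\theta$.
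\end{proposition}
\begin{proof}
Let $T$ be a base, and let $C\to T\times G^2$ be matched and dominant over $T$. We show that the class of $C$ in $\Ch(G^2)$ lies in the stated span; the case $T=C$ then proves the proposition. We use descending induction on $j_\varphi(T)$ and, for a fixed value, induction on $\dim T$. After birational modifications of $T$ and $C$, we may assume that $T$ is a good model. By Proposition \ref{PROPfibre} (1), it remains to treat the generators $C'$ of $A^2_0(T,\varphi)$. If $C'$ has image $T'\subsetneq T$, then $j_\varphi(T')\ge j_\varphi(T)$, and induction applies with base $T'$. Otherwise $j_\varphi(C')>j_\varphi(T)$, and induction applies with base $C'$.
\end{proof}

For $\gamma\in\Corr_{2d}(\varphi,\varphi)$ and $0\le i\le e$, Lemma \ref{LEMcomposition} (2) lets us define $\lambda_i(\gamma)\in\FF$ by $\gamma_*\xi_i=\lambda_i(\gamma)\xi_i$. Equivalently, $\lambda_i(\gamma)=\deg((\xi_i\times v^i)\gamma)$.

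\begin{corollary}\label{CORparity}
If $\gamma\in\Corr_{2d}(\varphi,\varphi)$, and $j=\io(\varphi_K)$ for a test field $K$, then $\sum_{i<j}\lambda_i(\gamma)=\sum_{i<j}\lambda_i(\gamma^\top)$.
\end{corollary}
\begin{proof}
We may assume that $\gamma=(v^k\times v^{k'})\theta$ with $\theta$ symmetric. Set $\kappa_i:=\deg(v^{i+k+k'}\theta_*\xi_i)$, so that $\lambda_i(\gamma)=\kappa_{i-k}$ and $\lambda_i(\gamma^\top)=\kappa_{i-k'}$. By Proposition \ref{PROPdetection}, $\kappa_i=0$ for $j-k-k'\le i<j$. Both sums therefore equal $\sum_{i<j-k-k'}\kappa_i$.
\end{proof}

\section{The Extended $\MDT$ Invariant}\label{SECMDT}

\subsection{The Category of Motives} Let $\mathcal M$ be the idempotent completion of the additive category generated by objects $M(\varphi)(k)$, $k\in\mathbb Z$, with
$$\Hom\big(M(\varphi)(k),M(\psi)(k')\big):=\Corr_{2(d+k-k')}(\varphi,\psi).$$
Its morphism groups are finite. Hence the Krull--Schmidt theorem holds, and every endomorphism of an indecomposable object is invertible or nilpotent. Send $M(\varphi)(k)$ to $H(\varphi)$, with $\Ch_i(G)$ placed in degree $i+2k$. This defines a functor $H$ from $\mathcal M$ to graded $\FF[u]$-modules, and it is faithful because Grassmannians are cellular. By Proposition \ref{PROPdetection}, each test field $K$ gives a subfunctor $H_K$ of $H$.

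For an object $N$, let $\Lambda(N)$ contain $i_\lo$ (resp. $i^\up$) when the kernel (resp. cokernel) of $u$ on $H(N)$ is nonzero in degree $2i$. Then $\Lambda(M(\varphi))=\Lambda^+(\varphi)$: the symbol $i_\lo$ labels the line spanned by $\xi_i$, and $(d-i)^\up$ labels the line spanned by $v^i$. We have $\Lambda(N(k))=\Lambda(N)[k]$, where $[k]$ adds $k$ to every index. Since $u$ is nilpotent, a nonzero $N$ has symbols of both kinds. We write $a(N)$ for the least lower index and $b(N)$ for the greatest upper index, and use the same notation for sets of symbols.

The sets $\Lambda(N)$, for $N$ in a complete decomposition of $M(\varphi)$, form a partition of $\Lambda^+(\varphi)$. We denote it $\MDT^+(\varphi)$, and call the integers $a(N)$ the \emph{starting points} of $\varphi$.

The \emph{support} of an endomorphism $\gamma$ of $M(\varphi)$ is the set of symbols on whose lines it is nonzero. It contains $i_\lo$ when $\lambda_i(\gamma)=1$, and $(d-i)^\up$ when $\lambda_i(\gamma^\top)=1$. It is a union of elements of $\MDT^+(\varphi)$, since each diagonal entry of $\gamma$ is invertible or nilpotent. Transposing projectors shows that $\MDT^+(\varphi)$ is stable under the involution $\Lambda\mapsto\Lambda^*$ exchanging $i_\lo$ and $(d-i)^\up$.

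\subsection{Starting Points} Let $0\le m\le e$. A \emph{witness} for $(\varphi,m)$ is a closed subvariety $T\subseteq G$ of codimension $2m$ such that $\deg(\xi_m[T])=1$ and $j_\varphi(T)>m$. The first condition makes $T$ a base, by Lemma \ref{LEMnegligible}. For example, $G$ is a witness for $(\varphi,0)$.

\begin{lemma}\label{LEMmorphism}
Let $T$ be a witness for $(\varphi,m)$, and let $0\le n<j_\psi(T)$. Then there is a morphism $f\colon M(\varphi)(n-m)\to M(\psi)$ with $f_*\xi_m=\xi_n$ and $f_*\xi_i=0$ for $i<m$.
\end{lemma}
\begin{proof}
Choose a homogeneous $z\in A^1(T,\psi)$ that restricts to $\xi_n$, and let $f$ be its pushforward to $G_\varphi\times G_\psi$. The pushforward of $(1\times v^n)f$ to $G_\varphi$ is $[T]$, so $f_*\xi_m=\xi_n$. For $i<m$, the codimension of $\xi_i$ exceeds $\dim T$, so $f_*\xi_i=0$.
\end{proof}

\begin{proposition}\label{PROPwitness}
An integer $m$ is a starting point of $\varphi$ if and only if $(\varphi,m)$ has a witness.
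\end{proposition}
\begin{proof}
Given a witness, Lemma \ref{LEMmorphism} yields an endomorphism whose support contains $m_\lo$ and no smaller lower symbol. So $m$ is a starting point.

Conversely, let $\gamma$ be the projector onto a summand $N$ with $a(N)=m$. Consider pairs $(T,C)$ in which $T\to G$ is a base, $C\to T\times G$ is matched of dimension $2d$ and dominant over $T$, and the class of $C$ in $\Ch(G\times G)$ has $\lambda_m=1$. The diagonal gives such a pair. Choose one with $j_\varphi(T)$ maximal, and then with $\dim T$ minimal. We may assume that $T$ is a good model.

Suppose that $j_\varphi(T)\le m$. Then $\gamma_*$ kills $H_{K_T}(\varphi)$, so $\gamma\circ[C]\in A_0^1(T,\varphi)$ by Proposition \ref{PROPfibre} (2). The image of $\gamma\circ[C]$ in $\Ch(G\times G)$ still has $\lambda_m=1$. Hence so does the image of some $2d$-dimensional generator $C'$ of $A^1_0(T,\varphi)$. If $C'$ has image $T'\subsetneq T$, then the pair $(T',C')$ contradicts our choice. Otherwise the pair $(C',C')$ does.

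Thus $j_\varphi(C)\ge j_\varphi(T)>m$. Replace $C$ with a good model, and represent $(1\times v^m)\cap[C]$ by a cycle. The pushforward of some component $C_0$ to the first factor $G$ pairs nontrivially with $\xi_m$. Then $C_0$ is a base with $j_\varphi(C_0)>m$, and it has odd degree over its image in $G$. By Springer's theorem, this image is a witness.
\end{proof}

\subsection{The Dimension of a Summand} For a starting point $m$, let $j(m)$ be the least value of $\io(\varphi_K)$ exceeding $m$, where $K$ runs over the test fields. It exists by Proposition \ref{PROPwitness}.

\begin{proposition}\label{PROPdimension}
Let $N$ be an indecomposable summand of $M(\varphi)$. Set $m:=a(N)$ and $j:=j(m)$, and let $m_0$ be the least starting point with $j(m_0)=j$. Then:
\begin{enumerate}
\item $N(k)$ is a summand of $M(\varphi)$ for all $0\le k<j-m$;
\item $d-b(N)<j$;
\item $b(N)-a(N)=\dim\varphi-m_0-j-1$.
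\end{enumerate}
\end{proposition}
\begin{proof}
(1) A witness $T$ for $(\varphi,m)$ has $j_\varphi(T)\ge j$. Lemma \ref{LEMmorphism} then gives a morphism $M(\varphi)(k)\to M(\varphi)$ sending $\xi_m$ to $\xi_{m+k}$. Multiplication by $v^k$ is a morphism in the other direction sending $\xi_{m+k}$ to $\xi_m$. The resulting endomorphism of $N(k)$ is not nilpotent, so it is invertible.

(2) By (1), $m_\lo$ is the only symbol $i_\lo\in\Lambda(N)$ with $i<j$. Corollary \ref{CORparity}, applied to the projector onto $N$, gives an $i<j$ with $(d-i)^\up\in\Lambda(N)$.

(3) The set $\Lambda(N)^*$ starts at $m':=d-b(N)$. By (2), $m'<j(m)$ and $m<j(m')$, whence $j(m')=j$. By (1), the elements of $\MDT^+(\varphi)$ with this value of $j$ are the successive shifts of one set, and they start at $m_0,\dots,j-1$. The involution $*$ preserves this list, and it reverses the order because $\Lambda[k]^*=\Lambda^*[-k]$. Hence $m+m'=m_0+j-1$, which gives the formula.
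\end{proof}

For $m=0$, part (3) reads $b(N)=\dim\varphi-\mathfrak i_1(\varphi)-1$.

\begin{example}
Let $\varphi$ have type $(1,2)$, so that the outer symbols are $0_\lo$ and $2^\up$. They lie in one summand, since $\mathfrak i_1(\varphi)=1$. In $H(\varphi)$ we have $\xi_1=u^2$ and $\xi_0=u^2v$. By $u$-linearity, $1_\lo$ is then joined to $2^\up$, and $0_\lo$ to $1^\up$. So this summand has four symbols, of which $\MDT(\varphi)$ records two.
\end{example}

\section{Comparison With the $\MDT$ Invariant}\label{SECcomparison}

In this section, $\varphi$ has type $(r,s)$ with $r\ge1$. Set $X:=X_\varphi$, let $U$ be its smooth locus, and let $\mathfrak b$ be the polar form. Over $\overline F$, the variety $U$ is a smooth quadric of dimension $2r-2$ if $s=0$, and a vector bundle over a smooth quadric of dimension $2r-1$ otherwise. For $i<r$, let $h^i$ be the class of a linear section of $X_{\overline F}$ of codimension $i$, and $l_i$ that of an $i$-dimensional linear subspace lying in $U_{\overline F}$. We use the following facts from \cite[Props. 4.3, 6.3, \S\S7.2--7.3]{SZ}:
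\begin{itemize}
\item An $F$-rational class of codimension $i<r$ in $\Ch(X_{\overline F})$ is $0$ or $h^i$.
\item Up to terms $h^i\times h^{d-i}$, the $F$-rational classes in $\Ch_d(X^2_{\overline F})$ are exactly the sums
$$\alpha_\Lambda:=\sum_{i_\lo\in\Lambda}h^i\times l_i+\sum_{(d-i)^\up\in\Lambda}l_i\times h^i$$
in which $\Lambda$ is a union of elements of $\MDT(\varphi)$.
\end{itemize}
If $\dim\varphi=2$, then both partitions consist of the single set $\{0_\lo,0^\up\}$. In the lemmas below we assume that $\dim\varphi\ge3$.

\subsection{Nondegenerate Planes} Let $G^0\subseteq G$ be the open set of planes on which $\mathfrak b$ is nonzero. It has the \'etale double cover
$$\widetilde G^0:=\{(x,x')\in X\times X\mid\mathfrak b(x,x')\ne0\}\subseteq U\times U.$$
Either projection makes $\widetilde G^0$ an affine bundle over $U$. We use the first to identify their Chow rings.

\begin{lemma}\label{LEMopen}
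Let $i<r$ and $\tau\in\CH^{2i}(G)$. The pullback of $\tau$ to $\widetilde G^0_{\overline F}$ is $ch^{2i}$ for a unique integer $c$, and $c\equiv\deg(\xi_i\tau)\pmod2$. If $T$ is a witness for $(\varphi,i)$, then $T$ meets $G^0$, the extension $K_T/F$ is separable, and $j_\varphi(T)\le r$.
\end{lemma}
\begin{proof}
The class $h^{2i}$ has infinite order because $2i\le2r-2$. On $\widetilde G^0$, the bundle $S$ is the sum of the two tautological line bundles, and $\mathfrak b$ trivializes their product. So the integral Chern classes $u$ and $v$ pull back to $0$ and $-h^2$, which proves the first statement. It follows that a witness meets $G^0$. Then $K_T$ is separable over the harmless field $F(T)$, and hence over $F$. Separable extensions preserve the anisotropy of the quasilinear part of $\varphi$, so $j_\varphi(T)\le r$.
\end{proof}

\subsection{Passing Between the Two Theories} In one direction, we take symmetric squares of cycles.

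\begin{lemma}\label{LEMsquare}
For each $\Lambda\in\MDT(\varphi)$, there is an endomorphism of $M(\varphi)$ whose support meets $\Lambda(X)$ in $\Lambda$.
\end{lemma}
\begin{proof}
Let $I$ be the quotient of $\widetilde G^0\times X^2$ by the free involution $(x,x',y,y')\mapsto(x',x,y',y)$. It is proper over $G^0$. Let $I^0\subseteq I$ be the open set where $\mathfrak b(y,y')\ne0$. The points outside $I^0$ are negligible, since the span of $y$ and $y'$ descends to a totally isotropic subspace over the residue field. There is a finite map $I^0\to G^0\times G^0$. At a non-negligible point of $I^0$ the two planes have the same quadratic extension, and so are similar.

For a cycle $\beta$ on $X^2$, place one copy of $\beta$ in the variables $(x,y)$ and one in $(x',y')$. The product descends to a cycle $\beta^{[2]}$ on $I$. Choose an integral cycle $\alpha$ on $X^2$ representing $\alpha_\Lambda$. Push $\alpha^{[2]}|_{I^0}$ forward to $G^0\times G^0$ and take its closure. This gives a class $\gamma\in\Corr_{2d}(\varphi,\varphi)$. The construction commutes with transposition, so it suffices to show, for $i<r$, that $\lambda_i(\gamma)=1$ exactly when $i_\lo\in\Lambda$.

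The bundle $\OO_y(1)\oplus\OO_{y'}(1)$ descends to a bundle $\mathcal V$ on $I$. On $I^0$ it is the pullback of $S^\vee$ from the second factor $G^0$. A linear form on $V$ gives a section of $\mathcal V$. Hence $c_2(\mathcal V)^i\cap\alpha^{[2]}=\alpha_i^{[2]}$, where $\alpha_i$ is obtained by cutting $\alpha$ with $i$ general hyperplanes in $y$. (The field $F$ is infinite, as $\dim\varphi\ge3$.) Let $Z$ be the pushforward of $\alpha_i$ to the first factor $X$, and let $\tau$ be the pushforward of $(1\times v^i)\gamma$ to the first factor $G$.

We compute $\tau|_{G^0}$ on the closure in $I\times G$ of the graph of the second map $I^0\to G$. The boundary of this closure is negligible, and $\Chu(G^0)=\Ch(G^0)$ by Lemma \ref{LEMnegligible}. Thus $\tau|_{G^0}$ is the class modulo $2$ of the pushforward of $\alpha_i^{[2]}$. The pullback of the latter to $\widetilde G^0$ is the restriction of $Z\times Z$.

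Unless $s=0$ and $i=r-1$, the class of $Z$ on $U_{\overline F}$ is $ch^i$, where $c$ is odd exactly when $i_\lo\in\Lambda$. Then $Z\times Z$ restricts to $\pm c^2h^{2i}$, and Lemma \ref{LEMopen} gives $\lambda_i(\gamma)=\deg(\xi_i\tau)\equiv c$. In the remaining case, the class of $Z$ is $ch^i+2c'l_i$, with $c$ as before. Here $h^{2i}$ is twice a generator of $\CH^{2i}(\widetilde G^0_{\overline F})\simeq\mathbb Z$, while $l_i\times h^i$ and $h^i\times l_i$ restrict to generators. The additional terms therefore sum to an even multiple of $h^{2i}$, and the conclusion is the same.
\end{proof}

In the other direction, we extract a cycle on $X$ from the way a symmetric cycle on $X^2$ meets the diagonal.

\begin{lemma}\label{LEMroot}
If $m<r$ is a starting point of $\varphi$, then $m=a(\Lambda)$ for some $\Lambda\in\MDT(\varphi)$.
\end{lemma}
\begin{proof}
We may assume that $m\ge1$. We need an $F$-rational class in $\Ch_d(X^2_{\overline F})$ that involves $h^m\times l_m$ but no $h^i\times l_i$ with $i<m$. Let $T$ be a witness, and set $E:=F(T)$ and $K:=K_T$. By Lemma \ref{LEMopen}, $K/E$ is Galois and $U_K$ contains a linear subspace $L$ of dimension $m$. Its conjugate $L'$ is disjoint from it, because $\varphi_E$ is anisotropic.

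Suppose first that $s=0$ and $m=r-1$, and that $L,L'$ lie in different rulings. Let $\Delta$ be the quadratic \'etale $F$-algebra parametrizing the rulings. Then $\Delta\otimes E\simeq K$. So $\Delta$ is a field, and $T_\Delta$ is a variety with function field $K$ whose class in $\Ch(G_\Delta)$ is nonzero. As $\varphi_K$ is hyperbolic, Lemma \ref{LEMnegligible} shows that $\varphi_\Delta$ is hyperbolic. The norm of $l_m\times l_m$ from $\Delta$ is $h^m\times l_m+l_m\times h^m+h^m\times h^m$, as required.

In all other cases, $L$ and $L'$ belong to one irreducible family of linear subspaces of $U_{\overline K}$. Let $\widetilde T\subseteq U\times U$ be the closure of the preimage of $T\cap G^0$ in $\widetilde G^0$. Its function field is $K$.
\vspace{.3\baselineskip}

\noindent{\bf Claim.} The restriction of $[\widetilde T]$ to $L\times L$ has odd degree.
\vspace{.3\baselineskip}

We may replace $L\times L$ with $L\times L'$. Twist $U_E\times U_E$ by $K/E$, using the exchange of factors. Then $\widetilde T$ descends to a cycle on the twist, and $L\times L'$ descends to the Weil restriction $R:=R_{K/E}(L)$. Taking spans gives a morphism $f\colon R\to G_E$. On $L\times L'$, the monomial $u^{2k}v^{m-k}$ has degree $\binom{2k}{k}$, which is odd only for $k=0$. Hence $f_*[R]=\xi_m$, and $f^*[T]$ has odd degree. Now $f^*[T]$ and the restriction of $[\widetilde T]$ agree on the open part of $R$ where $\mathfrak b\ne0$. Outside this part the plane is totally isotropic, so all closed points there have even degree over $E$. This proves the claim.

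Let $\beta\colon B\to U\times U$ be the blow-up of the diagonal, with exceptional divisor $\iota\colon D\to B$ and projection $p\colon D\to U$. Recall that $B$ is a finite flat double cover of the smooth variety $\mathrm{Hilb}^2(U)$. The proper transform $B_L$ of $L\times L$ is the preimage of $\mathrm{Hilb}^2(L)$. The proper transform $T'$ of $\widetilde T$ is the pullback of a cycle on $\mathrm{Hilb}^2(U)$. Hence the restriction of $[T']$ to $B_L$ has even degree.

Let $Y$ be the projective scheme of $m$-dimensional linear subspaces of $X$. The subspace $L$ defines a rational map $\widetilde T\dashrightarrow Y$; let $T_1\subseteq U\times U\times Y$ be the closure of its graph. The class $(\beta\times\mathrm{id})^*[T_1]$ differs from the proper transform of $T_1$ by the pushforward of some $\eta\in\Ch(D\times Y)$. If $\eta_0$ is the image of $\eta$ in $\Ch(D)$, then $\beta^*[\widetilde T]=[T']+\iota_*\eta_0$. By the claim, $\iota_*\eta_0$ has odd degree on $B_L$. Since $B_L$ meets $D$ transversally in the projectivized tangent bundle $D_L$ of $L$, the class $\eta_0$ has odd degree on $D_L$.

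Inside $p^{-1}(L)$, the variety $D_L$ is the zero scheme of a regular section of $\mathcal N\otimes\OO_D(1)$, where $\mathcal N$ is the normal bundle of $L$ in $U_K$. As $c(\mathcal N)=(1+h)^{d-m+1}/(1+2h)$, the top Chern class of this bundle is an integral polynomial $\theta$ in $h$ and $c_1(\OO_D(1))$. This polynomial makes sense on $D$ over $F$. Set
$$Z:=(p\times\mathrm{id})_*(\theta\cap\eta)\in\Ch_{d-m}(U\times Y),$$
and extend $Z$ to $X\times Y$. Its image in $X$ has odd intersection number with $L$, so it equals $h^m$ over $\overline F$. Pull $Z$ back to the tautological $\PP^m$-bundle, and push the result forward to a class $\alpha\in\Ch_d(X\times X)$. The pushforward of $(1\times h^i)\alpha$ to the first factor is $0$ for $i<m$, and is the image of $Z$ for $i=m$. Thus $\alpha$ has the required form.
\end{proof}

\begin{theorem}\label{THMcomparison}
The map $\Lambda\mapsto\Lambda\cap\Lambda(X)$ is a bijection from the set of $\Lambda\in\MDT^+(\varphi)$ with $a(\Lambda)<r$ onto $\MDT(\varphi)$. The other elements of $\MDT^+(\varphi)$ contain no outer symbol. In particular, $\MDT^+(\varphi)=\MDT(\varphi)$ if $\varphi$ is nondegenerate.
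\end{theorem}
\begin{proof}
If $a(\Lambda)<r$, then $j(a(\Lambda))\le r$ by Lemma \ref{LEMopen}. By Proposition \ref{PROPdimension} (2), $\Lambda$ then contains an outer upper symbol. Applying this to $\Lambda^*$ as well, we see that $\Lambda$ meets $\Lambda(X)$ exactly when $a(\Lambda)<r$. In that case, Lemma \ref{LEMsquare} places $\Lambda\cap\Lambda(X)$ inside one $\Lambda'\in\MDT(\varphi)$, and Lemma \ref{LEMroot} gives $a(\Lambda)=a(\Lambda')$. So each $\Lambda'$ meets only one $\Lambda$.
\end{proof}

\section{Decompositions Arising From Equivalent Isotropy Conditions}\label{SECVishik}

\subsection{Basic Result} Let $\varphi$ and $\psi$ have types $(r,s)$ and $(r',s')$, where $r$ and $r'$ may now be zero.

\begin{lemma}\label{LEMiso}
Let $N$ and $N'$ be indecomposable summands of $M(\varphi)$ and $M(\psi)$, with $a(N)=m$ and $a(N')=n$. Let $T$ and $T'$ be witnesses for $(\varphi,m)$ and $(\psi,n)$. If \eqref{star} holds for $K_T$ and $K_{T'}$, then $N(n-m)\simeq N'$.
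\end{lemma}
\begin{proof}
Lemma \ref{LEMmorphism} gives morphisms $N(n-m)\to N'\to N(n-m)$ that send $\xi_m$ to $\xi_n$ and back. Neither composite is nilpotent, so both are invertible.
\end{proof}

\begin{theorem}\label{THMmain}
Let $N$ be an indecomposable summand of $M(\varphi)$ with $a(N)=m$, and let $n\ge0$.
\begin{enumerate}
\item $N(n-m)$ is isomorphic to a summand of $M(\psi)$ if and only if $n$ is a starting point of $\psi$ and \eqref{star} holds for all test fields.
\item If $m<r$, $n<r'$, and \eqref{star} holds for all separable $K/F$, then $N(n-m)$ is isomorphic to a summand of $M(\psi)$.
\item If $n<\max(r',\mathfrak i_1(\psi))$, and \eqref{star} holds for all $K/F$, then $N(n-m)$ is isomorphic to a summand of $M(\psi)$.
\end{enumerate}
Whenever $N(n-m)$ is such a summand, we have $\Lambda(N)[n-m]\in\MDT^+(\psi)$.
\end{theorem}
\begin{proof}
(1) The conditions suffice by Proposition \ref{PROPwitness} and Lemma \ref{LEMiso}. Conversely, a summand $N'\simeq N(n-m)$ of $M(\psi)$ starts at $n$. For a test field $K$, the two sides of \eqref{star} say that $H_K(N(n-m))$ and $H_K(N')$, respectively, are nonzero in degree $2n$. They are therefore equivalent.

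(2) By Theorem \ref{THMcomparison}, an element of $\MDT(\varphi)$ starts at $m$. By (SZ), an element of $\MDT(\psi)$ starts at $n$, so $n$ is a starting point of $\psi$ by Theorem \ref{THMcomparison} again. The fields attached to the two witnesses are separable over $F$ by Lemma \ref{LEMopen}. Hence Lemma \ref{LEMiso} applies.

(3) Over a separable closure, $\varphi$ and $\psi$ have isotropy indices $r$ and $r'$. So if $n<r'$, then $m<r$ and (2) applies. If $n<\mathfrak i_1(\psi)$, then $n$ is a starting point by Proposition \ref{PROPdimension} (1), and (1) applies.
\end{proof}

Applying $H_K$ in the remaining degrees gives a statement about isotropy alone. It holds, for instance, over function fields of quasilinear quadrics, which the hypothesis of (2) does not mention.

\begin{corollary}
Suppose that $N(n-m)$ is isomorphic to a summand of $M(\psi)$. Then for every $i_\lo\in\Lambda(N)$ and every test field $K$, we have $\io(\varphi_K)>i$ if and only if $\io(\psi_K)>i+n-m$.
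\end{corollary}

\begin{corollary}
The summands of $M(\varphi)$ and $M(\psi)$ that contain $0_\lo$ and are indecomposable are isomorphic if and only if $\varphi_{F(\psi)}$ and $\psi_{F(\varphi)}$ are both isotropic.
\end{corollary}
\begin{proof}
Necessity follows from Theorem \ref{THMmain} (1). The field $K_{G_\varphi}$ is the function field of the variety of pairs consisting of an isotropic line and a plane containing it. This variety is a projective bundle over $X_\varphi$, so $K_{G_\varphi}\supseteq F(\varphi)$. Lemma \ref{LEMiso} then gives sufficiency.
\end{proof}

With Proposition \ref{PROPdimension} (3), this recovers by one argument the stable birational invariance of $\dim\varphi-\mathfrak i_1(\varphi)$, due to Karpenko--Merkurjev (\cite{KM}) and Totaro (\cite{Totaro}).

\subsection{Motivic Equivalence} Vishik's criterion of motivic equivalence (\cite[Thm. 4.18]{Vishik1}) extends to all anisotropic forms in the following way.

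\begin{theorem}\label{THMtraces}
Two objects $M,M'$ of $\mathcal M$ are isomorphic if and only if the graded vector spaces $H_K(M)$ and $H_K(M')$ are isomorphic for every test field $K$. In particular, $M(\varphi)\simeq M(\psi)$ if and only if $\io(\varphi_K)=\io(\psi_K)$ for every test field $K$.
\end{theorem}
\begin{proof}
Only sufficiency needs proof. For indecomposable objects starting at $0$, write $N\preceq N'$ if some morphism $N\to N'$ is nonzero on the line labelled $0_\lo$. This is a partial order on isomorphism classes. By Lemma \ref{LEMmorphism} and Proposition \ref{PROPdetection}, a witness attached to $N$ gives a test field $K_N$ such that $H_{K_N}(N')$ is nonzero in degree $0$ exactly when $N\preceq N'$.

Cancel the common summands of $M$ and $M'$, and suppose that something remains. Let $k$ be least such that some $N(k)$, with $N$ as above, is a summand of $M\oplus M'$. Choose such an $N$ that is maximal for $\preceq$. The dimension of $H_{K_N}$ in degree $2k$ then counts the copies of $N(k)$, both in $M$ and in $M'$. So $N(k)$ is a common summand, a contradiction.
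\end{proof}

\subsection{Examples: Pfister and Quasi-Pfister Neighbours}\label{SUBSECneighbours} Let $\pi$ be an anisotropic Pfister or quasi-Pfister form of dimension $2p=2^{k+1}$. In the first case, let $\mathfrak b$ be its polar form. In the second, $\pi$ is the form $x\mapsto x^2$ on a field $L=F(\sqrt{a_0},\dots,\sqrt{a_k})$, and we set $\mathfrak b(x,y):=\ell(xy)$ for a nonzero linear form $\ell\colon L\to F$. In both cases $\mathfrak b$ is nondegenerate.

Let $K$ be a test field, quadratic over the harmless field $E$, with $\pi_K$ isotropic. Then every maximal totally isotropic subspace $W$ of $\pi_K$ has dimension $p$ and is its own orthogonal complement for $\mathfrak b$. In the Pfister case, this holds because $\pi_K$ is hyperbolic. In the quasi-Pfister case, $L\otimes K$ is a nonreduced algebra of dimension $2$ over the field $L\otimes E$, and $W$ is its nilradical, which has square zero.

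Let $R_\pi$ be the indecomposable summand of $M(\pi)$ starting at $0$. By Proposition \ref{PROPdimension} (1), $R_\pi(i)$ is a summand for all $0\le i<p$. Counting symbols gives
$$\Lambda(R_\pi)=\{0_\lo,(p-1)^\up\}.$$
The next result extends Rost's decomposition (see \cite[Ch. XVII]{EKM}) and its discrete version \cite[Thm. 8.9]{SZ}. We give forms of dimension at most $1$ the zero motive.

\begin{theorem}
Let $\varphi$ be the restriction of $\pi$ to a subspace $V$ of dimension $p+m$, where $0<m\le p$, and let $\varphi^c$ be its restriction to $V^\perp$. Then
$$M(\varphi)\simeq\bigoplus_{i=0}^{m-1}R_\pi(i)\ \oplus\ M(\varphi^c)(m).$$
\end{theorem}
\begin{proof}
Let $K$ be a test field. If $\pi_K$ is anisotropic, then $H_K$ kills both sides. Otherwise, each $W$ as above satisfies $\dim(W\cap V_K)=m+\dim(W\cap V_K^\perp)$. Maximizing over $W$ gives $\io(\varphi_K)=m+\io(\varphi^c_K)$. Theorem \ref{THMtraces} now applies.
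\end{proof}

\begin{remark}\label{REMrank}
For $\pi=\form{1,a,b,ab}$ we get $M(\pi)\simeq R_\pi\oplus R_\pi(1)$. But $X_\pi$ is geometrically a double plane, and $\Ch((X_\pi)_{\overline F})$ has dimension $3$. So this decomposition cannot hold in any category on which the geometric Chow group of the quadric is an additive functor compatible with twists.
\end{remark}

\section{The Exact Range of Vishik's Statement}\label{SECsharp}

By Theorem \ref{THMmain} (3), statement (V) holds whenever $n<\max(r',1)$. We show that it fails for every other pair $(r',n)$. In particular, the condition on starting points in Theorem \ref{THMmain} (1) cannot be dropped, even if \eqref{star} is assumed for all fields.

\begin{theorem}\label{THMsharp}
Let $r'\ge0$ and $n\ge\max(r',1)$. Over a suitable field $F$ of characteristic $2$, there exist an anisotropic quasi-Pfister form $\pi$ and an anisotropic form $\psi$ of some type $(r',s')$ such that
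$$\io(\pi_K)>0\iff\io(\psi_K)>n\qquad\text{for all }K/F,$$
but $\Lambda(R_\pi)[n]\notin\MDT^+(\psi)$.
\end{theorem}
\begin{proof}
Choose $p=2^k>n+2$. Let $F_0:=\FF(a_0,\dots,a_k)$ be a rational function field, and set $\pi:=\bigotimes_i\form{1,a_i}$. The letters $c_i,x_i,y_i$ below denote further indeterminates, and $F$ is obtained by adjoining them to $F_0$. Recall that the values of a quasilinear form $\sigma$ over $K$ make up a $K^2$-vector space $D(\sigma)$ of dimension $\dim\sigma-\io(\sigma)$. Since $D(\pi_K)$ is a field of $2$-power degree over $K^2$, its dimension is at most $p$ whenever $\pi_K$ is isotropic.

Suppose that $\psi$ satisfies the displayed equivalence and that $\Lambda(R_\pi)[n]\in\MDT^+(\psi)$. Proposition \ref{PROPdimension} (2), with the test field $F(\pi)$, gives $(\dim\psi-2)-(n+p-1)<\io(\psi_{F(\pi)})$. That is,
\begin{equation}\label{EQnecessary}
\dim\psi-n-\io(\psi_{F(\pi)})\le p.
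\end{equation}
It therefore suffices to satisfy the equivalence while violating \eqref{EQnecessary}.
\vspace{.3\baselineskip}

\noindent{\it Case 1: $r'\ge1$.} Write $[x,y]$ for the form $xX^2+XY+yY^2$, and set
$$\psi:=\pi\perp\form{c_1,\dots,c_{n-r'}}\perp[x_1,y_1]\perp\dots\perp[x_{r'},y_{r'}].$$
A comparison of leading monomials shows that adding these generic summands preserves anisotropy. Hence $\psi$ is anisotropic, and $\io(\psi_{F(\pi)})=\io(\pi_{F(\pi)})=p$ by \S\ref{SUBSECneighbours}. If $\pi_K$ is isotropic, then $\io(\psi_K)\ge p>n$. If not, then the quasilinear part of $\psi_K$ has isotropy index at most $n-r'$, so $\io(\psi_K)\le n$. The left side of \eqref{EQnecessary} equals $p+r'$.
\vspace{.3\baselineskip}

\noindent{\it Case 2: $r'=0$.} Set $a:=a_0$ and $z:=a_1\cdots a_k$. Let $\nu$ be obtained from the diagonal form $\pi$ by deleting the entries $z$ and $az$, and set
$$\psi:=\nu\perp\form{c_1,\dots,c_n,\ ac_1+z}.$$
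This form has dimension $2p+n-1$. If $\pi_K$ is isotropic, then $\io(\psi_K)\ge\io(\nu_K)\ge p-2>n$. If not, then $D(\nu_K)$ has dimension $2p-2$, is stable under multiplication by $a$, and does not contain $z$. It then cannot contain both $c_1$ and $ac_1+z$. Thus $\dim D(\psi_K)\ge2p-1$, and $\io(\psi_K)\le n$.

Now let $K_0$ be $F_0$ or $F_0(\pi)$, and set $K:=K_0(c_1,\dots,c_n)$. The form $\form{1,a}$ is anisotropic over $K_0$. Indeed, by \cite[Thm. 1.1]{HL}, anisotropic forms of dimension at most $p$ stay anisotropic over $F_0(\pi)$. The elements $c_1,\dots,c_n,ac_1+z$ are therefore $K^2$-linearly independent modulo $K_0(c_1^2,\dots,c_n^2)$, and so $\io(\psi_K)=\io(\nu_K)$. For $K=F$, this shows that $\psi$ is anisotropic. For $K=F(\pi)$, the dimension of $D(\nu_K)$ is at most $p$, and at least $p-1$ by \eqref{EQhalf}. It is even, because $D(\nu_K)$ is a vector space over $K^2(a)$. Hence $\io(\psi_{F(\pi)})=p-2$, and the left side of \eqref{EQnecessary} equals $p+1$.
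\end{proof}

\begin{remark}
The failure does not depend on our choice of category. Inequality \eqref{EQnecessary} involves only isotropy indices. For smooth quadrics, and in the setting of (SZ), its analogue follows from the dimension formula that accompanies Vishik's theorem (\cite[Cor. 8.4]{SZ}).
\end{remark}

\begin{thebibliography}{EKM}

\bibitem[DQ]{DQ} C. De Clercq and A. Qu\'eguiner-Mathieu, \emph{Higher Tate traces of Chow motives}, arXiv:2302.12311.

\bibitem[EKM]{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloquium Publications 56, 2008.

\bibitem[Ful]{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HL]{HL} D. Hoffmann and A. Laghribi, \emph{Isotropy of quadratic forms over the function field of a quadric in characteristic 2}, J. Algebra 295 (2006), 362--386.

\bibitem[Kar]{Karpenko} N. Karpenko, \emph{An ultimate proof of Hoffmann--Totaro's conjecture}, Zap. Nauchn. Sem. POMI 513 (2022).

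\bibitem[KM]{KM} N. Karpenko and A. Merkurjev, \emph{Essential dimension of quadrics}, Invent. Math. 153 (2003), 361--372.

\bibitem[Mer]{Merkurjev} A. Merkurjev, \emph{Rost's degree formula}, lecture notes, Lens, 2001.

\bibitem[Scu]{Scully} S. Scully, \emph{Hoffmann's conjecture for totally singular forms of prime degree}, Algebra Number Theory 10 (2016), 1091--1132.

\bibitem[SZ]{SZ} S. Scully and G. Zhu, \emph{Rationality of cycles modulo 2 on products of generically smooth quadrics in characteristic 2}, arXiv:2510.22502.

\bibitem[Tot]{Totaro} B. Totaro, \emph{Birational geometry of quadrics in characteristic 2}, J. Algebraic Geom. 17 (2008), 577--597.

\bibitem[Vi1]{Vishik1} A. Vishik, \emph{Motives of quadrics with applications to the theory of quadratic forms}, Lecture Notes in Math. 1835, Springer, 2004, 25--101.

\bibitem[Vi2]{Vishik2} A. Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu 21 (2022), 1271--1330.

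\bibitem[Zem]{Zemkova} K. Zemkov\'a, \emph{Vishik equivalence and similarity of quasilinear $p$-forms and totally singular quadratic forms}, arXiv:2309.13346.

\end{thebibliography}

\end{document}
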